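\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\newcommand{\rb}{\overline\rho}

\begin{document}

\title{\bf A short proof of the boundary-layer thickness theorem for one-dimensional compressible magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Jiang and Zhang proved that, for one-dimensional compressible isentropic magnetohydrodynamic flows starting from rest, every $\delta(\nu)\to0$ with $\delta(\nu)/\nu^{1/2}\to\infty$ is a magnetic boundary-layer thickness as the resistivity $\nu$ vanishes. We give a short, self-contained proof, for arbitrary finite times and large boundary data. In the stretched variable $x/\nu^{1/2}$, the basic energy estimate already controls the coefficients of the induction equation. The magnetic field can therefore be estimated first, and the density and the velocity follow by two comparison arguments.

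\section{Introduction}

A conducting gas transports a magnetic field, and the field acts back on the gas through its pressure. For a viscous isentropic flow along the $x$-axis with a transverse field, the equations of magnetohydrodynamics (MHD) are
\begin{equation}\label{mhd}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+\left(\rho u^2+P(\rho)+\frac12b^2\right)_x=\lambda u_{xx},\\
b_t+(ub)_x=\nu b_{xx}.
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $b$ the magnetic field, and $P(\rho)\triangleq A\rho^\gamma$ with $A>0$, $\gamma>1$. The viscosity $\lambda>0$ is fixed, and $\nu\ge0$ is the resistivity. We work on $\Omega\times(0,T)$, where $\Omega\triangleq(0,1)$ and $0<T<\infty$, with
\begin{equation}\label{data}
(\rho,u,b)|_{t=0}=(\rb,0,0),\qquad u|_{x=0,1}=0,
\end{equation}
for a constant $\rb>0$. When $\nu>0$ we also prescribe
\begin{equation}\label{bdata}
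b(0,t)=b_1(t),\qquad b(1,t)=b_2(t),\qquad M\triangleq\|(b_1,b_2)\|_{C^1([0,T))}<\infty.
\end{equation}

By a \emph{strong solution} we mean a solution with $\rho>0$ such that, for every $\tau<T$,
\begin{equation}\label{class}
(\rho,u,b)\in L^\infty(0,\tau;H^1),\qquad (\rho_t,u_t,b_t,u_{xx},\nu b_{xx})\in L^2(0,\tau;L^2).
\end{equation}
No uniformity in $\nu$ is assumed. This class contains the solutions considered in \cite{JZ}. Its members are continuous on $\overline\Omega\times[0,T)$, so the compatibility conditions $b_1(0)=b_2(0)=0$ hold whenever (\ref{mhd})--(\ref{bdata}) has a strong solution.

Condition (\ref{bdata}) is lost at $\nu=0$, and a boundary layer forms in the limit. Jiang and Zhang \cite{JZ} measure its width by adapting a notion that Frid and Shelukhin \cite{FS} used for the Navier--Stokes equations.

\begin{defn}\label{def}
Let $(\rho^\nu,u^\nu,b^\nu)$ solve (\ref{mhd})--(\ref{bdata}) for $\nu>0$, and (\ref{mhd}), (\ref{data}) for $\nu=0$. Write $e^\nu\triangleq(\rho^\nu-\rho^0,u^\nu-u^0,b^\nu-b^0)$ and $\Omega_\delta\triangleq(\delta,1-\delta)$. A magnetic boundary-layer thickness (MBL-thickness) is a function $\delta(\nu)\ge0$ that tends to zero with $\nu$ and satisfies
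$$
\lim_{\nu\to0}\|e^\nu\|_{L^\infty(0,T;C(\overline\Omega_{\delta(\nu)}))}=0,\qquad
\liminf_{\nu\to0}\|e^\nu\|_{L^\infty(0,T;C(\overline\Omega))}>0.
$$
\end{defn}

Our purpose is to give a simpler proof of the main result of \cite{JZ}, which is Theorem 1.3 there. We include in the statement the rates that are obtained in Section 4 of that paper.

\begin{thm}\label{main}
(i) For $\nu=0$, the only strong solution of (\ref{mhd}), (\ref{data}) is $(\rb,0,0)$.

(ii) For $0<\nu\le1$, let $(\rho,u,b)$ be a strong solution of (\ref{mhd})--(\ref{bdata}). Then, on $\overline\Omega\times[0,T)$,
\begin{equation}\label{rate}
|\rho-\rb|^2+|b|^2\le\frac{C\nu^{1/2}}{\nu^{1/2}+\min\{x,1-x\}},\qquad |u|^2\le C\nu^{1/2},
\end{equation}
where $C$ depends only on $\lambda,A,\gamma,\rb,T$ and $M$. If $(b_1,b_2)\not\equiv(0,0)$, then every $\delta(\nu)\ge0$ with
\begin{equation}\label{delta}
\delta(\nu)\to0\quad\text{and}\quad\delta(\nu)/\nu^{1/2}\to\infty\quad\text{as }\nu\to0
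\end{equation}
is an MBL-thickness, and both relations in Definition \ref{def} also hold with $(\rho-\rb,b)$ in place of $e^\nu$.
\end{thm}

As in \cite{JZ}, part (ii) is a statement about given solutions. The well-posedness and $L^2$-convergence results for general data, Theorems 1.1 and 1.2 of \cite{JZ}, are neither used nor reproved here.

The proof in \cite{JZ} rests on a uniform bound for $u_x$ in $L^2(0,T;L^\infty)$. That bound comes from coupled estimates of the effective viscous flux, the material derivative of $u$, higher powers of $b$ and the boundary values of $b_x$. It is followed by an estimate of $(\rho_x,b_x)$, an $L^2$ convergence rate, a second estimate of the material derivative, and a weighted estimate of $(\rho_x,b_x)$. Zhang and Zhao \cite{ZZ} developed this scheme further to treat heat-conducting flows with general data. For the related limit of vanishing shear viscosity, Qin, Yang, Yao and Zhou \cite{QYYZ} control $\|u_x\|_{L^\infty}$ by parabolic $L^p$-theory instead.

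The point of this paper is that Theorem \ref{main} needs no such bound. With $z=x/\nu^{1/2}$ and $U=u/\nu^{1/2}$, the induction equation and the basic energy estimate become
\begin{equation}\label{idea}
b_t+(Ub)_z=b_{zz},\qquad \int_0^T\!\!\int U_z^2\,dz\,dt\le C.
\end{equation}
Regard the first relation as a linear equation for $b$. In one space dimension, the second is all the information on $U$ needed to show that $b$ decays away from the boundary. The density is then read off from an ordinary differential equation along particle paths, and the velocity from the maximum principle. We never estimate $\rho_x$, $u_t$, $u_{xx}$ or the boundary values of $b_x$.

The individual tools are known. The stretched variable is Prandtl's, and subtracting a boundary corrector in an energy estimate is classical; see Kato \cite{Ka}. Weights built from the distance to the boundary appear in \cite{JZ,QYYZ}, where they are applied to derivatives. The function $\psi$ in Lemma \ref{lemrho} is, up to normalization, the one used to bound the density in \cite{FJN,JZ}, by an idea going back to Kazhikhov and Shelukhin \cite{KS}. The function $W$ in Lemma \ref{lemu} is a one-dimensional form of Haspot's effective velocity \cite{Ha}. No result of these papers is assumed below.

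Section 2 treats the magnetic field. Section 3 treats the density and the velocity, and proves Theorem \ref{main}.

\section{Uniform estimates of the magnetic field}

Throughout, $C$ denotes a positive constant depending only on $\lambda,A,\gamma,\rb,T,M$, and $\dot\varphi\triangleq\varphi_t+u\varphi_x$ is the material derivative.

We first record the energy identity, which holds for every $\nu\ge0$. The continuity equation gives $\int_0^1\rho\,dx=\rb$ and
\begin{equation}\label{P}
P(\rho)_t+(uP(\rho))_x=-(\gamma-1)P(\rho)u_x.
\end{equation}
By Jensen's inequality, both terms of
$$
E(t)\triangleq\frac12\int_0^1\rho u^2dx+\frac1{\gamma-1}\int_0^1\big(P(\rho)-P(\rb)\big)dx
$$
are non-negative. Multiplying (\ref{mhd})$_2$ by $u$, integrating, and using (\ref{P}), we get
\begin{equation}\label{E}
E'+\lambda\int_0^1u_x^2\,dx=\frac12\int_0^1b^2u_x\,dx,\qquad E(0)=0.
\end{equation}

In all the lemmas below, $0<\nu\le1$ and $(\rho,u,b)$ is a strong solution of (\ref{mhd})--(\ref{bdata}). Set
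$$
L\triangleq\nu^{-1/2}\ge1,\qquad z\triangleq Lx\in[0,L],\qquad U\triangleq Lu.
$$
A function keeps its name when regarded as a function of $(z,t)$. Thus $u_x=U_z$, $\nu b_{xx}=b_{zz}$ and $\dot\varphi=\varphi_t+U\varphi_z$. The symbol $\|\cdot\|$ always denotes the norm of $L^2((0,L),dz)$. Sobolev's inequality on subintervals of length one gives
\begin{equation}\label{sob}
\|\varphi\|_{L^\infty}\le\|\varphi\|+\|\varphi_z\|.
\end{equation}
Define
$$
g(t)\triangleq\|U_z(t)\|,\qquad d(z)\triangleq\min\{z,L-z\},\qquad \omega\triangleq1+d.
$$
Since $U$ vanishes at both endpoints, $|U|\le g\,d^{1/2}$. Hence
\begin{equation}\label{weight}
\omega\ge1,\qquad|\omega_z|\le\omega,\qquad\dot\omega\le g\,\omega.
\end{equation}

To remove the boundary data, write $s_+\triangleq\max\{s,0\}$ and put
$$
\beta\triangleq b_1(t)(1-z)_+^3+b_2(t)(1-L+z)_+^3,\qquad h\triangleq b-\beta.
$$
Then $h$ vanishes at $z=0,L$ and at $t=0$, and
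\begin{equation}\label{h}
h_t+(Uh)_z-h_{zz}=f,\qquad f\triangleq\beta_{zz}-\beta_t-U\beta_z-U_z\beta.
\end{equation}
The functions $\beta,\beta_t,\beta_z,\beta_{zz}$ are bounded by $C$ and supported in $\{d\le1\}$. This set has measure at most $2$, and on it $|U|\le g$ and $\omega\le2$. Therefore
\begin{equation}\label{f}
\|f\|\le\|\omega f\|\le C(1+g).
\end{equation}

We begin with the energy estimate announced in (\ref{idea}).

\begin{lem}\label{lemE}
We have
\begin{equation}\label{energy}
\sup_{0\le t<T}\Big(E(t)+\int_0^1b^2dx\Big)\le C\nu^{1/2},\qquad\int_0^Tg^2dt\le C.
\end{equation}
\end{lem}

\begin{proof}
Multiply (\ref{h}) by $h$, integrate in $z$, and add $L$ times (\ref{E}). Since $dz=L\,dx$, the function $Y\triangleq LE+\frac12\|h\|^2$ satisfies
$$
Y'+\lambda g^2+\|h_z\|^2=\frac12\int_0^LU_z(b^2-h^2)\,dz+\int_0^Lfh\,dz.
$$
Because $b^2-h^2=\beta(2h+\beta)$, the right-hand side is at most
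$$
C(1+g)(1+\|h\|)\le\frac\lambda2g^2+C(1+Y).
$$
As $Y(0)=0$, Gronwall's inequality bounds $Y$ and $\int_0^Tg^2dt$ by $C$. Finally, $\int_0^1b^2dx=L^{-1}\|h+\beta\|^2\le C\nu^{1/2}$.
\end{proof}

The next lemma is the key step. It uses only the linear equation (\ref{h}) and the bound on $\int_0^Tg^2dt$.

\begin{lem}\label{lemb}
We have
\begin{equation}\label{best}
b^2\le\frac C\omega\quad\text{on }[0,L]\times[0,T),\qquad
\sup_{0\le t<T}\|b_z\|^2+\int_0^T\|b_{zz}\|^2dt\le C.
\end{equation}
\end{lem}

\begin{proof}
Let $w\triangleq\omega h$. Multiply (\ref{h}) by $-h_{zz}$ and by $\omega^2h$, and integrate by parts. No boundary terms arise, since $h=U=0$ at the endpoints. We obtain
\begin{align}
\frac12\frac{d}{dt}\|h_z\|^2+\|h_{zz}\|^2&=-\frac12\int_0^LU_zh_z^2\,dz+\int_0^L(U_zh-f)h_{zz}\,dz,\label{id1}\\
\frac12\frac{d}{dt}\|w\|^2+\|w_z\|^2&=-\frac12\int_0^LU_zw^2dz+\|\omega_zh\|^2+\int_0^L(\dot\omega h+\omega f)w\,dz.\label{id2}
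\end{align}
For (\ref{id2}) we used $\omega\,(h_t+(Uh)_z)=w_t+(Uw)_z-\dot\omega h$ and $h_z(\omega^2h)_z=w_z^2-\omega_z^2h^2$.

Put
$$
N^2\triangleq1+\|h_z\|^2+\|w\|^2,\qquad D^2\triangleq\|h_{zz}\|^2+\|w_z\|^2.
$$
By (\ref{sob}), $|h|\le2N$ and $|h_z|,|w|\le N+D$. Together with (\ref{weight}) and (\ref{f}), this gives
\begin{gather*}
\int_0^L|U_z|(h_z^2+w^2)\,dz\le2gN(N+D),\qquad \|U_zh-f\|\,\|h_{zz}\|\le C(1+g)ND,\\
\|\omega_zh\|^2+\int_0^L(\dot\omega h+\omega f)w\,dz\le C(1+g)N^2.
\end{gather*}
Adding (\ref{id1}) and (\ref{id2}), we find
$$
\frac12(N^2)'+D^2\le C(1+g)N(N+D)\le\frac12D^2+C(1+g^2)N^2.
$$
Since $N(0)=1$, Gronwall's inequality and (\ref{energy}) yield $N\le C$ and $\int_0^TD^2dt\le C$. Moreover, $h(0,t)=0$, so
$$
\omega h^2\le\int_0^L|\omega_zh^2+2wh_z|\,dz\le\|w\|^2+2\|w\|\|h_z\|\le C.
$$
Thus (\ref{best}) holds with $h$ in place of $b$. It also holds for $\beta$, hence for $b=h+\beta$.
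\end{proof}

\section{The density, the velocity and the thickness of the layers}

We return to the variable $x$, in which
\begin{equation}\label{omega}
\omega=1+\nu^{-1/2}\min\{x,1-x\}\le2\nu^{-1/2}.
\end{equation}
In terms of the excess total pressure $Q$, the momentum equation reads
\begin{equation}\label{mom}
\rho\dot u=(\lambda u_x-Q)_x,\qquad Q\triangleq P(\rho)-P(\rb)+\frac{b^2}2.
\end{equation}
We use two primitives of $\lambda u_x-Q$: one along particle paths for the density, and one in space for the velocity.

\begin{lem}\label{lemrho}
On $\overline\Omega\times[0,T)$ we have $|\rho-\rb|\le C\omega^{-1/2}$.
\end{lem}

\begin{proof}
Let
$$
\psi(x,t)\triangleq\int_0^t(\lambda u_x-\rho u^2-Q)(x,s)\,ds.
$$
By (\ref{mhd})$_2$ and (\ref{data}), $\psi_x=\rho u$, and so $\dot\psi=\lambda u_x-Q$. Lemma \ref{lemE} gives
$$
\Big|\int_0^1\psi\,dx\Big|=\int_0^t\!\!\int_0^1(\rho u^2+Q)\,dx\,ds\le C\nu^{1/2},\qquad
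\int_0^1|\psi_x|\,dx\le(2\rb E)^{1/2}\le C\nu^{1/4}.
$$
Hence $m\triangleq\sup_{x,t}|\psi|\le C\nu^{1/4}$. Since $\dot\rho=-\rho u_x$, the function $\theta\triangleq\lambda\ln(\rho/\rb)+\psi$ satisfies
\begin{equation}\label{theta}
\dot\theta=-\big(P(\rho)-P(\rb)\big)-\frac{b^2}2,\qquad\theta|_{t=0}=0.
\end{equation}

Fix $(x,t)$, and let $X$ be the particle path with $X'(s)=u(X(s),s)$ and $X(t)=x$. For fixed $\nu$, the flow of $u$ is bi-Lipschitz on $\overline\Omega\times[0,t]$ by (\ref{class}). So the integrated form of (\ref{theta}) holds along almost every path, and by continuity along every path.

Wherever $|\theta|>m$, the difference $P(\rho)-P(\rb)$ has the sign of $\theta$. Consequently $\frac{d}{ds}(|\theta|-m)_+\le\frac12b^2$ along $X$, and
$$
\lambda\Big|\ln\frac{\rho(x,t)}{\rb}\Big|\le|\theta(x,t)|+m\le2m+\frac12\int_0^tb^2(X(s),s)\,ds.
$$
By (\ref{weight}) and (\ref{energy}), for $0\le s\le t$,
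$$
\omega(x)\le\omega(X(s))\exp\Big(\int_0^Tg(\tau)\,d\tau\Big)\le C\omega(X(s)).
$$
Lemma \ref{lemb} therefore gives $b^2(X(s),s)\le C/\omega(x)$. In view of (\ref{omega}),
$$
|\ln(\rho/\rb)|\le C(\nu^{1/4}+\omega^{-1})\le C\omega^{-1/2}.
$$
The right-hand side is at most $C$, so the lemma follows on exponentiating.
\end{proof}

It remains to show that the velocity is small up to the boundary.

\begin{lem}\label{lemu}
On $\overline\Omega\times[0,T)$ we have $|u|\le C\nu^{1/4}$.
\end{lem}

\begin{proof}
Let $R(x,t)\triangleq\int_0^xQ(y,t)\,dy$ and $W\triangleq\lambda u-R$. By (\ref{mom}), $\rho\dot u=W_{xx}$, that is,
\begin{equation}\label{W}
\rho\dot W-\lambda W_{xx}=-\rho\dot R.
\end{equation}
Lemmas \ref{lemb} and \ref{lemrho} show that $\rho,|b|\le C$ and
$$
|Q|\le C\omega^{-1/2}\le C\nu^{1/4}\min\{x,1-x\}^{-1/2},
$$
whence $|R|\le C\nu^{1/4}$. Using $u(0,t)=0$, (\ref{P}) and (\ref{mhd})$_3$, we also have
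$$
\dot R=\int_0^x\big(Q_t+(uQ)_y\big)dy
=\int_0^x\Big[\nu bb_{yy}-\Big((\gamma-1)P(\rho)+P(\rb)+\frac{b^2}2\Big)u_y\Big]dy.
$$
Thus
$$
|\dot R|\le\frac CL\int_0^L(|b_{zz}|+|U_z|)\,dz\le C\nu^{1/4}(\|b_{zz}\|+g),
$$
and (\ref{energy}), (\ref{best}) imply
$$
k(t)\triangleq\sup_{\Omega\times(0,T)}|R|+\int_0^t\|\dot R(s)\|_{L^\infty}ds\le C\nu^{1/4}.
$$

For either choice of sign, $V\triangleq\pm W-k$ satisfies $\rho\dot V-\lambda V_{xx}\le0$ by (\ref{W}). Also $V\le0$ at $t=0$ and at $x=0,1$, because $u=0$ there. Multiplying by $V_+$ and using (\ref{mhd})$_1$, we get
$$
\frac12\frac{d}{dt}\int_0^1\rho V_+^2\,dx+\lambda\int_0^1|(V_+)_x|^2dx\le0.
$$
Hence $V_+=0$. So $|W|\le k$, and $\lambda|u|\le|W|+|R|\le C\nu^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The constant state $(\rb,0,0)$ is a solution. For any strong solution with $\nu=0$, equation (\ref{mhd})$_3$ gives $\frac{d}{dt}\int_0^1b^2dx=-\int_0^1b^2u_x\,dx$. By (\ref{E}), the non-negative quantity $E+\frac12\int_0^1b^2dx$ is then non-increasing, and it vanishes at $t=0$. Hence $u=b=0$, and (\ref{mhd})$_1$ gives $\rho=\rb$.

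(ii) Lemmas \ref{lemb}, \ref{lemrho} and \ref{lemu} give (\ref{rate}). Under (\ref{delta}), it follows that
$$
\sup_{\overline\Omega_{\delta(\nu)}\times[0,T)}\big(|\rho-\rb|^2+|u|^2+|b|^2\big)\le\frac{C\nu^{1/2}}{\delta(\nu)}+C\nu^{1/2}\to0\quad\text{as }\nu\to0.
$$
On the other hand, by (\ref{bdata}), for every $\nu>0$,
$$
\|b\|_{L^\infty(0,T;C(\overline\Omega))}\ge\sup_{0\le t<T}\max\{|b_1(t)|,|b_2(t)|\}.
$$
The right-hand side is independent of $\nu$, and is positive if $(b_1,b_2)\not\equiv(0,0)$. Together with (i), these two inequalities prove the remaining assertions.
\end{proof}

We close with two by-products of Lemma \ref{lemb}.

\begin{re}
The scale $\nu^{1/2}$ cannot be lowered. The bound $\|b_z\|\le C$ gives $|b(x,t)-b_1(t)|\le C(x/\nu^{1/2})^{1/2}$, and likewise near $x=1$. So, if $(b_1,b_2)\not\equiv(0,0)$, every MBL-thickness satisfies $\liminf_{\nu\to0}\delta(\nu)/\nu^{1/2}>0$.
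\end{re}

\begin{re}
The magnetic field in fact decays exponentially. The proof of Lemma \ref{lemb} uses the weight only through (\ref{weight}) and (\ref{f}). Both remain true for $\omega=e^{\alpha(t)d}$ with $\alpha(t)\triangleq\exp(-\int_0^tg\,ds)$, since then $\dot\omega\le\alpha g(d^{1/2}-d)\omega\le g\omega$, and $\omega\le e$ on $\{d\le1\}$. By (\ref{energy}), $\alpha\ge C^{-1}$. Hence
$$
|b(x,t)|\le C\exp\Big(-\frac{\min\{x,1-x\}}{C\nu^{1/2}}\Big).
$$
\end{re}

\end{document}
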